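\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarksnumbered]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\de}{\mathrm d}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ch}[1]{\langle#1\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Kropina metrics without closed geodesics]{Kropina metrics without closed geodesics on odd-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
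On every sphere of odd dimension at least three we construct a real-analytic Kropina metric with no closed geodesic. Its one-form is the standard contact form, and the metric is arbitrarily close to one all of whose geodesics are closed. This answers in the negative a question in the list of Burns and Matveev, including the special case on $S^3$ proposed there. The geodesics are treated as light rays of a Lorentzian manifold. A timelike Killing field provides a linear constraint on which a certain quadratic form is positive, and this produces a monotone quantity.
\end{abstract}

\maketitle

\section{Introduction}

By the minimax argument of Lyusternik and Fet \cite{LF}, every closed Riemannian or Finsler manifold carries a closed geodesic. Katok's examples \cite{Kat} show that an irreversible Finsler metric may have only finitely many. It is natural to ask whether existence survives for the simplest singular Finsler metrics, those of \emph{Kropina type}:
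\[
F(v)=\frac{h(v,v)}{\omega(v)},\qquad \omega(v)>0.
\]
Here $h$ is a Riemannian metric and $\omega$ is a nowhere vanishing one-form. A geodesic is a curve with $\omega(\dot z)>0$ that solves the Euler--Lagrange equations of $F$. These curves are the extremals of Zermelo's navigation problem when the wind is as strong as the ship, and they are the spatial projections of light rays in a spacetime with a lightlike Killing field \cite{CJS}. Cheng, Marugame, Matveev and Montgomery \cite{CMMM} showed that the chains of CR geometry are also Kropina geodesics.

In their survey of open problems, Burns and Matveev \cite[Question 2.5.1]{BM} assume that $\omega\wedge\de\omega$ vanishes nowhere and ask:
\begin{quote}
\emph{Does every Kropina metric on a closed manifold have a closed geodesic?}
\end{quote}
As a test case they propose $S^3$, with a left-invariant $\omega$ and an arbitrary $h$. The answer is affirmative when the fundamental group is nontrivial, since one can then minimize in a free homotopy class; see \cite[\S2.5]{BM} and Caponio, Giannoni, Masiello and Suhr \cite{CGMS}, where closed geodesics are also obtained from symmetries. On a simply connected manifold the minimax argument is obstructed by a loss of compactness, because geodesics of length one may lie in arbitrarily small sets. As far as we know, this case has remained open. We will show that the answer is negative, already in the proposed test case.

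\smallskip
The counterexample is explicit. Let $n\ge1$, let $S^{2n+1}\subset\C^{n+1}$ be the unit sphere, and let $\alpha_z(v)=\re\sum_jv_j\overline{iz_j}$ be its standard contact form, which is left-invariant when $n=1$. Consider the vector field and the one-form
\[
V(z)=i\,(z_2,\,z_1-1,\,0,\dots,0)-iz_2\,z,\qquad \tau=\frac{\alpha}{1+\ep\,\alpha(V)},
\]
and set
\begin{equation}\label{eq:F}
F_\ep(v)=\frac{|v-\ep\,\tau(v)V|^2}{2\,\tau(v)}-\ep\,(\re z_2)\,\tau(v).
\end{equation}
For small $\ep$ this is a real-analytic Kropina metric with $\omega=2\alpha$. The geodesics of $F_0=|v|^2/2\alpha(v)$ are the chains of the sphere, that is, its circles of intersection with complex lines, so all of them are closed. Our main result (Theorem~\ref{thm:main}) is that \emph{for all small $\ep>0$ the metric $F_\ep$ has no closed geodesic}. More is true: its geodesic flow has no nonempty compact invariant set. It follows that $S^3$ is the only closed three-manifold on which the question has a negative answer (Corollary~\ref{cor:three}).

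\smallskip
The proof resembles a scheme that Javaloyes, Masiello and Piccione \cite{JMP} used for spacelike geodesics in Lorentzian manifolds. They use a timelike Killing or Jacobi field to write down a linear constraint. On this constraint the index form, which is indefinite, becomes essentially positive, and the outcome is a monotone index function. Here we obtain monotonicity in time. The geodesics of $F_\ep$ are light rays of a perturbation of the Fefferman metric \cite{Fef}. The charge $Y$ of a timelike Killing field of the unperturbed metric dominates the charges of all the other conformal fields that we need. If $X$ is the charge that generates the perturbation, every light ray satisfies a linear constraint $X=\lambda Y$, where $\lambda$ is bounded and almost constant. After averaging, the motion obeys a linear system, which has a distinguished solution when $\lambda\neq0$. We factor out this solution and form the Wronskian of the remaining two components. Its derivative is a quadratic form which turns out to be positive on the constraint. The level $X=0$ is exactly invariant and is treated separately.

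Two further ingredients have classical origins. The first is averaging along a periodic flow \cite{Mos}. When the family of unperturbed closed orbits is compact, some of them survive any small perturbation \cite{Wei}; here the family is not compact. The second is the use of a Jordan block to push the last equilibrium of the averaged flow onto a null cone. This is reminiscent of the compact Lorentzian manifolds without closed geodesics found by Allout, Belkacem and Zeghib \cite{ABZ}; see \cite{AC} for recent work in that direction.

The positivity statement is pure linear algebra and is proved first, in Section~\ref{sec:abstract}. Section~\ref{sec:setup} contains the Lorentzian description of $F_\ep$ and the evolution equations of the charges. The monotone function is built in Section~\ref{sec:main}, and Section~\ref{sec:discussion} discusses the example.

\section{An abstract positivity theorem}\label{sec:abstract}

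Let $e_0,\dots,e_{n+1}$ be the canonical basis of $\C^{n+2}$. We identify a Hermitian matrix $a$ with the real function $a(w)=w^*aw$, and we denote its operator norm by $\|a\|$. Put $\eta=\mathrm{diag}(-1,1,\dots,1)$ and $\eta(u,w)=w^*\eta u$. For Hermitian $a,b$ define
\[
[a,b]=-i\,(a\eta b-b\eta a).
\]
This is the derivative of the function $a$ along the linear flow $\dot w=-i\eta bw$. Note that $[a,\eta]=0$.

\begin{definition}\label{def:triple}
Let $W\subset\C^{n+2}$ be an $n$-dimensional subspace on which $\eta$ is positive definite. Let $\zeta=(1,z)$, with $|z|=1$, be $\eta$-orthogonal to $W$, and let $\delta\in\R$. If $w^1,\dots,w^n$ is any $\eta$-orthonormal basis of $W$, we set
\[
a(W)=\sum_ja(w^j),\qquad \ch a=a(W)+\delta\,a(\zeta),\qquad m=1+\sum_j|w^j_0|^2,\qquad \rho=\frac{|\delta|}m .
\]
The triple $(W,\zeta,\delta)$ is \emph{admissible} if $\rho\le\frac12$.
\end{definition}

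Since $\eta(\zeta)=0$, we have $\ch\eta=n$. Since $\sum_j|w^j|^2=n+2(m-1)$, we have
\begin{equation}\label{eq:bound}
|a(W)|\le(n+2)\,m\,\|a\|,\qquad\text{and}\qquad|\ch a|\le(n+3)\,m\,\|a\|\ \text{ if $\rho\le\tfrac12$}.
\end{equation}
The functional $\ch\cdot$ is almost positive, with an error that does not grow with $m$.

\begin{lemma}\label{lem:almost}
Let $(W,\zeta,\delta)$ be admissible. Assume that $b\ge0$, and that $b\ge\mu\eta$ on a subspace of codimension $j\le n$, where $\mu\ge0$. Then
\[
\ch b\ge(n-j)\mu-\big(2n\mu+4\|b\|\big)\rho .
\]
\end{lemma}
\begin{proof}
The given subspace contains $n-j$ orthonormal vectors of $W$, so $b(W)\ge(n-j)\mu$. Now choose a basis of $W$ with $w^l_0=0$ for $l\ge2$, and write $w^1=(w_0,w')$. Then $|w'|^2=1+|w_0|^2=m$, and orthogonality to $\zeta$ reads $\sum_lz_l\overline{w'_l}=\overline{w_0}$. With $\gamma=\overline{w_0}/m$ this gives
\[
|\gamma|^2\le\frac1m,\qquad|\zeta-\gamma w^1|^2=\frac1{m^2}+\frac1m\le\frac2m .
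\]
Hence $b(\zeta)\le\big(2b(W)+4\|b\|\big)/m$, and so $\ch b\ge(1-2\rho)\,b(W)-4\rho\|b\|$.
\end{proof}

We now fix the two forms
\[
x(w)=2\re\big(w_2\,\overline{(w_0-w_1)}\big),\qquad y(w)=|w_0|^2+\tfrac1n\,\eta(w).
\]
The matrix $\eta x$ sends $w$ to $(-w_2,-w_2,w_0-w_1,0,\dots,0)$, so $(\eta x)^3=0$. For $\nu\in\left]-1,1\right[$ put
\begin{equation}\label{eq:nu}
k=\frac{\nu^2}{1-\nu^2},\qquad\lambda=-k\nu,\qquad C=x-\lambda|w_0|^2 .
\end{equation}
The map $\nu\mapsto\lambda$ is a homeomorphism onto $\R$, and its inverse is smooth away from $0$. Clearly
\begin{equation}\label{eq:C}
\ch C=\lambda+\ch{x-\lambda y}.
\end{equation}
The vector $e=(1-\nu^2,1,-\nu,0,\dots,0)$ satisfies $\eta Ce=\nu e$ and $\eta(e)=\nu^2(3-\nu^2)$. It gives the distinguished solution mentioned in the Introduction. The linear forms
\[
p=w_2+\nu w_1,\qquad q=w_0-(1-\nu^2)w_1
\]
vanish on $e$, and we define
\[
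a_\nu=\im(q\bar p),\qquad D_\nu=[a_\nu,\,x-\lambda y].
\]

\begin{lemma}\label{lem:D}
$D_\nu=\nu^2|p|^2-(1-k)\,\nu\,\re(p\bar q)+|q|^2$.
\end{lemma}
\begin{proof}
We have $D_\nu=[a_\nu,C]$. The flow $\dot w=-i\eta Cw$ reads
\[
\dot w_0=-i(\lambda w_0-w_2),\qquad\dot w_1=iw_2,\qquad\dot w_2=-i(w_0-w_1).
\]
Using $\lambda(1-\nu^2)=-\nu^3$, we get the closed system $\dot p=-i(q-\nu p)$, $\dot q=-i(\lambda q-\nu^2p)$. Differentiate $\im(q\bar p)$ and use $\nu+\lambda=(1-k)\nu$.
\end{proof}

The form $D_\nu$ is always degenerate, and it is indefinite when $k>3$. Nevertheless it is positive on the constraint $\ch{x-\lambda y}=0$, in the following quantitative sense. We write $a'_\nu=\partial a_\nu/\partial\nu$.

\begin{proposition}[Positivity on the constraint]\label{prop:pos}
Given $\nu_0<1$, there is a constant $c=c(n,\nu_0)$ such that, for every admissible triple and every $\nu$ with $0<|\nu|\le\nu_0$,
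\begin{align}
\ch{D_\nu}&\ge\tfrac16\,\nu^2-c\,\big(\rho+|\ch{x-\lambda y}|\big),\label{eq:pos}\\
|\nu\ch{a'_\nu}|&\le c\,\big(|\ch{D_\nu}|+\nu^2m+\rho\big).\label{eq:der}
\end{align}
\end{proposition}
\begin{proof}
Write $D=D_\nu$, $\eta'=|w_1|^2+|w_2|^2-|w_0|^2$, $r=\eta(w,e)$ and
\[
E=\nu^2|p|^2-2\nu\,\re(p\bar q)-k|q|^2 .
\]
We use two identities, which are verified in Appendix~\ref{app}:
\begin{align}
\nu^2\eta'-\nu C&=E,\label{eq:I}\\
2D+3\nu C+2k\nu^2\eta'&=(1+k)\big(|r|^2+|\nu p+q|^2\big).\label{eq:II}
\end{align}
All forms below have norm bounded in terms of $\nu_0$, and $c$ may change from line to line.

\smallskip\noindent\emph{The case $k\le2$.} By Lemma~\ref{lem:D}, $2D\ge\nu^2|p|^2+|q|^2$, and therefore $E\le4D$. Since $w_0=\nu^2(q/\nu^2)+(1-\nu^2)w_1$, convexity gives $\nu^2|w_0|^2\le|q|^2+\nu^2|w_1|^2$. Hence $\nu^2\eta'\ge-|q|^2\ge-2D$. By \eqref{eq:I}, the form $b=6D+\nu C$ satisfies
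\[
b=(4D-E)+(2D+\nu^2\eta')\ge0,\qquad b-\nu^2\eta'=6D-E\ge0 .
\]
Thus $b\ge\nu^2\eta$ on the span of $e_0,e_1,e_2$, which has codimension $n-1$. Lemma~\ref{lem:almost} yields $6\ch D+\nu\ch C\ge\nu^2-c\rho$. As $\nu\lambda\le0$, inequality \eqref{eq:pos} follows from \eqref{eq:C}.

Next, $a'_\nu=2\nu\,\im(w_1\bar p)+\im(q\bar w_1)$, whence
\[
|\nu a'_\nu|\le\nu^2|p|^2+|q|^2+2\nu^2|w_1|^2\le2D+2\nu^2|w_1|^2 .
\]
Apply Lemma~\ref{lem:almost} with $\mu=0$ to the forms $2D+2\nu^2|w_1|^2\pm\nu a'_\nu$. Together with \eqref{eq:bound}, this gives \eqref{eq:der}.

\smallskip\noindent\emph{The case $k\ge2$.} Here $\nu^2\ge\frac23$, so \eqref{eq:der} is a consequence of \eqref{eq:bound}. Let $b=2D+3\nu C+2k\nu^2\eta$. By \eqref{eq:II} and $\eta\ge\eta'$ we have $b\ge0$.

We claim that $b\ge2k\nu^2\eta$ on the hyperplane $p=0$. This hyperplane meets the span of $e_0,e_1,e_2$ in the span of $e_0$ and $e$, on which $\eta$ has signature $(1,1)$. The reverse Cauchy--Schwarz inequality gives $\eta(e)\,\eta'\le|r|^2$ on the hyperplane. Hence
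\[
2k\nu^2\eta'\le\frac{2k}{3-\nu^2}\,|r|^2\le(1+k)|r|^2
\]
there, and the claim follows from \eqref{eq:II}. By Lemma~\ref{lem:almost},
\[
2\ch D+3\nu\ch C+2k\nu^2n\ge2k\nu^2(n-1)-c\rho .
\]
Using \eqref{eq:C} and $\nu\lambda=-k\nu^2$, we obtain $2\ch D\ge k\nu^2-c\,(\rho+|\ch{x-\lambda y}|)$, which implies \eqref{eq:pos}.
\end{proof}

\section{Kropina metrics and lightlike geodesics}\label{sec:setup}

\subsection{Lightlike Killing fields and Kropina geodesics}
Let $N=S^{2n+1}\times S^1$, with angular coordinate $t$ on the circle, and let $\K=\partial_t$. If $h$ is a Riemannian metric on the sphere, then $h+2\alpha\,\de t$ is a Lorentzian metric on $N$, and $\K$ is a lightlike Killing field. The following form of Fermat's principle is known \cite{CJS,CMMM}.

\begin{lemma}\label{lem:fermat}
Let $z$ be a curve with $\alpha(\dot z)=1$, and let $\dot t=-\frac12h(\dot z,\dot z)$. Then $z$ is a geodesic of $F=h/2\alpha$ if and only if the lightlike curve $(z,t)$ is a geodesic of $h+2\alpha\,\de t$.
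\end{lemma}
\begin{proof}
Let $L=\frac12h(\dot z,\dot z)+\alpha(\dot z)\,\dot t$. Along the curve, $\partial L/\partial\dot t=1$ is constant, while $\partial L/\partial\dot z=\partial F/\partial\dot z$ and $\partial L/\partial z=\partial F/\partial z$.
\end{proof}

\subsection{Conformal fields of the Fefferman metric}
The map $(z,t)\mapsto\zeta=e^{it}(1,z)$ identifies $N$ with $\{\zeta\in\C^{n+2}:\eta(\zeta)=0,\ |\zeta_0|=1\}$. The metric induced by $\re\eta$ is the Fefferman metric
\[
g=|\de z|^2+2\alpha\,\de t,
\]
and $\K(\zeta)=i\zeta$, $g(\K,\cdot)=\alpha$. To a Hermitian matrix $a$ we associate
\[
A_a=i\big(\tfrac12\tr(a\eta)\,\mathrm{Id}-\eta a\big),\qquad\ell_a(z)=\sum_{j\ge1}a_{0j}z_j .
\]
The flow of $A_a$ preserves $\eta$. Projecting radially onto $N$, we get the flow $\Psi_s(\zeta)=e^{sA_a}\zeta/|(e^{sA_a}\zeta)_0|$, which is generated by
\[
\Z_a(\zeta)=A_a\zeta-\sigma_a\zeta,\qquad\sigma_a=\re\frac{(A_a\zeta)_0}{\zeta_0}=-\im\ell_a(z).
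\]
The radial direction is orthogonal to the null cone, so $\Psi_s^*g=|(e^{sA_a}\zeta)_0|^{-2}g$. Moreover $A_aA_b-A_bA_a=A_{[a,b]}$. Therefore
\begin{equation}\label{eq:conf}
\mathcal L_{\Z_a}g=-2\sigma_a\,g,\qquad[\Z_b,\Z_a]=\Z_{[a,b]},\qquad[\K,\Z_a]=0 .
\end{equation}
For the forms of Section~\ref{sec:abstract} we have $A_y\zeta=i\zeta_0e_0$, and $A_x(1,z)=iz_2\,(1,z)+(0,V(z))$. Thus $\Y=\Z_y$ is a Killing field with $g(\Y,\Y)=-1$, and
\[
\Z_x=V+(\re z_2)\,\K .
\]

\subsection{The perturbed metric}
For small $\ep$ define the Lorentzian metric
\[
g_\ep(v,v)=g\big(v-\ep\tau(v)\Z_x,\ v-\ep\tau(v)\Z_x\big).
\]
Since $\alpha(v-\ep\tau(v)\Z_x)=\tau(v)$, we have $\big(1+\ep\alpha(V)\big)g_\ep=h_\ep+2\alpha\,\de t$, where
\[
h_\ep=\big(1+\ep\alpha(V)\big)\big(|\de z-\ep\tau V|^2-2\ep\,(\re z_2)\,\tau^2\big).
\]
The tensor $h_\ep$ is real-analytic in $(z,\ep)$, and $h_0$ is the round metric. So $h_\ep$ is Riemannian for small $\ep$, and $h_\ep/2\alpha$ is the Kropina metric $F_\ep$ of \eqref{eq:F}.

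We identify $T^*N$ with $TN$ by means of $g$, and denote its points by $(\zeta,P)$. Put
\[
Q=\tfrac12g(P,P),\qquad J=g(P,\K),\qquad\mathcal E_a=2g(P,\Z_a).
\]
We call $\mathcal E_a$ the \emph{charge} of $a$. The inverse of $v\mapsto v-\ep\tau(v)\Z_x$ is $v\mapsto v+\ep\alpha(v)\Z_x$, and $\alpha$ is a null covector for $g$. Hence the geodesic Hamiltonian of $g_\ep$ is
\[
H=Q+\tfrac\ep2\,J\,\mathcal E_x .
\]
Let $\Sigma$ be the quotient of $\{H=0,\ J=1\}$ by the circle action generated by $\K$. The Hamiltonian flow of $H$ and all the charges descend to $\Sigma$. We represent the points of $\Sigma$ by pairs with $\zeta=(1,z)$, and write $P=\beta\,i\zeta+(0,\xi)$, where $\beta\in\R$ and $\xi\in T_zS^{2n+1}$.

Each direction $v$ with $\alpha(v)>0$ is the projection of exactly one $g_\ep$-lightlike vector with $J=1$. Lightlike geodesics are conformally invariant up to parametrization. By Lemma~\ref{lem:fermat}, \emph{the geodesic flow of $F_\ep$ is therefore smoothly orbit equivalent to the flow of $H$ on $\Sigma$}.

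\begin{lemma}\label{lem:charges}
At a point of $\Sigma$, let $W$ be the $\eta$-orthogonal complement of the complex span of $\zeta$ and $P$, and let $\delta=\ep\mathcal E_x$. Then $(W,\zeta,\delta)$ is as in Definition~\ref{def:triple}, and $\mathcal E_a=\ch a$ for every $a$.
\end{lemma}
\begin{proof}
Tangency of $P$ to the cone and $J=1$ together mean that $\eta(P,\zeta)=i$. So the span of $\zeta$ and $P$ has signature $(1,1)$, and $W$ is positive of dimension $n$. Also
\begin{equation}\label{eq:charge}
\mathcal E_a=2\re\eta(A_a\zeta,P)=\tr(a\eta)-2\re(iP^*a\zeta).
\end{equation}
The vector $P_\circ=P-iQ\zeta$ is null, and $\eta(P_\circ,\zeta)=i$. We have
\[
\eta=\sum_jw^j(w^j)^*+i\zeta P_\circ^*-iP_\circ\zeta^*,
\]
because both sides map $\eta\zeta$, $\eta P_\circ$, $\eta w^j$ to $\zeta$, $P_\circ$, $w^j$. Therefore
\[
\tr(a\eta)=a(W)+2\re(iP_\circ^*a\zeta),
\]
and \eqref{eq:charge} becomes $\mathcal E_a=a(W)-2Q\,a(\zeta)$. Finally, $H=0$ says that $-2Q=\delta$.
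\end{proof}

\subsection{Evolution of the charges}
From now on we write $\ch a$ for the charges, and we abbreviate
\[
X=\ch x,\qquad Y=\ch y .
\]
A dot, or $\de/\de s$, denotes differentiation along the flow on $\Sigma$.

\begin{lemma}\label{lem:evol}
On $\Sigma$ we have $\dot z=\xi+\ep V(z)$ and, for every Hermitian $a$,
\begin{align}
\frac{\de}{\de s}\ch a&=\ep\ch{[a,x]}-2\ep X\,\im\ell_a(z),\label{eq:E1}\\
\ch{[a,y]}&=2Y\,\im\ell_a(z)+2\re\ell_a(\xi).\label{eq:E2}
\end{align}
In particular,
\begin{equation}\label{eq:XY}
\dot X=-2\ep\,(\im z_2)\,X,\qquad\dot Y=\ep\ch{[y,x]}.
\end{equation}
\end{lemma}
\begin{proof}
On $\{J=1\}$, the Hamiltonian field of $H$ is the sum of the geodesic spray of $g$, of $\ep$ times the cotangent lift of $\Z_x$, and of a multiple of the cotangent lift of $\K$. This gives the formula for $\dot z$. By \eqref{eq:conf}, the three terms contribute $-4\sigma_aQ$, $\ep\ch{[a,x]}$ and $0$ to the derivative of $\ch a$. Since $2Q=-\ep X$, we get \eqref{eq:E1}. As $\ell_x=z_2$ and $\ell_y=0$, we also get \eqref{eq:XY}.

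For \eqref{eq:E2}, note first that $Y=2\re\eta(P,ie_0)=-2\beta$. The only nonzero entries of $b=[a,y]$ are $b_{0j}=\overline{b_{j0}}=-ia_{0j}$ with $j\ge1$. So $\tr(b\eta)=0$, $\ell_b=-i\ell_a$, and
\[
P^*b\zeta=-2i\beta\,\re\ell_b(z)+\overline{\ell_b(\xi)} .
\]
By \eqref{eq:charge}, $\ch b=2Y\re\ell_b(z)-2\im\ell_b(\xi)$, which is \eqref{eq:E2}.
\end{proof}

By \eqref{eq:XY}, the sets $\Sigma_0=\{X=0\}$ and $\Sigma\setminus\Sigma_0$ are both invariant.

\section{Monotonicity and the absence of closed geodesics}\label{sec:main}

Throughout this section $\ep>0$ is small in terms of $n$. The constants implied by $O(\cdot)$ depend only on $n$; in particular, they are uniform on the noncompact manifold $\Sigma$.

\subsection{The constraint defined by the timelike field}
By Lemma~\ref{lem:charges}, $X=x(W)+\ep X\,x(\zeta)$. Since $x(\zeta)$ is bounded, \eqref{eq:bound} gives $X=O(m)$, and so $\rho=\ep|X|/m=O(\ep)$. All our triples are thus admissible. Moreover $Y=m+\delta$, so that
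\begin{equation}\label{eq:dom}
\tfrac12\le\tfrac12m\le Y\le\tfrac32m,\qquad\ch a=O(\|a\|Y).
\end{equation}
In other words, the charge of the timelike field $\Y$ dominates all the others. The ratio $\lambda_0=X/Y$ therefore satisfies
\begin{equation}\label{eq:l0}
\lambda_0=O(1),\qquad\rho=O(\ep|\lambda_0|),\qquad\dot\lambda_0=O(\ep|\lambda_0|),
\end{equation}
where the last estimate comes from \eqref{eq:XY}. To remove the fast oscillation of the charges, we set
\[
\ch a_*=\ch a-2\ep\lambda_0\,\re\ell_a(z),\qquad\lambda=\frac{\ch x_*}Y .
\]
Note that $\ch y_*=Y$.

\begin{lemma}\label{lem:avg}
We have $\lambda=\lambda_0(1+O(\ep))$. Furthermore, for every fixed Hermitian $a$,
\begin{gather}
\ch{x-\lambda y}=O(\ep|\lambda|),\label{eq:constraint}\\
\frac{\de}{\de s}\ch a_*=\ep\ch{[a,\,x-\lambda y]}+O\big(\ep^2|\lambda|\,\|a\|\big),\label{eq:avg}\\
\dot\lambda=O\big(\ep^2|\lambda|/Y\big).\label{eq:slow}
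\end{gather}
\end{lemma}
\begin{proof}
By definition, $\ch{x-\lambda y}=(\lambda_0-\lambda)Y=2\ep\lambda_0\re z_2$. As $Y\ge\frac12$, this gives the first assertion and \eqref{eq:constraint}.

Substitute $X=\lambda_0Y$ in \eqref{eq:E1} and use \eqref{eq:E2}. The result is
\[
\frac{\de}{\de s}\ch a=\ep\ch{[a,\,x-\lambda_0y]}+2\ep\lambda_0\,\re\ell_a(\xi).
\]
Since $\dot z=\xi+\ep V$, the term containing $\xi$ cancels in the derivative of $\ch a_*$:
\[
\frac{\de}{\de s}\ch a_*=\ep\ch{[a,\,x-\lambda_0y]}-2\ep^2\lambda_0\,\re\ell_a(V)-2\ep\dot\lambda_0\,\re\ell_a(z).
\]
By \eqref{eq:l0}, the last two terms are $O(\ep^2|\lambda|\|a\|)$. By \eqref{eq:dom}, so is $\ep(\lambda-\lambda_0)\ch{[a,y]}$. This proves \eqref{eq:avg}.

Finally, apply \eqref{eq:avg} to $x$ and to $y$. Since $[x-\lambda y,\,x-\lambda y]=0$, we get
\[
Y\dot\lambda=\frac{\de}{\de s}\ch x_*-\lambda\frac{\de}{\de s}\ch y_*=O(\ep^2|\lambda|).\qedhere
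\]
\end{proof}

\subsection{The monotone function}
On $\Sigma\setminus\Sigma_0$ the function $\lambda$ does not vanish. So \eqref{eq:nu} defines a smooth, nowhere vanishing function $\nu$ there. We set
\[
\Lambda=\ch{a_\nu}_* .
\]

\begin{proposition}\label{prop:mono}
For small $\ep>0$ we have $\dot\Lambda>0$ everywhere on $\Sigma\setminus\Sigma_0$.
\end{proposition}
\begin{proof}
As $\lambda=O(1)$, we have $|\nu|\le\nu_0$ for some $\nu_0<1$ depending only on $n$, and consequently $\lambda=O(\nu^2)$. By \eqref{eq:l0} and \eqref{eq:constraint}, both $\rho$ and $\ch{x-\lambda y}$ are $O(\ep\nu^2)$. For small $\ep$, inequality \eqref{eq:pos} then gives
\begin{equation}\label{eq:lower}
\ch{D_\nu}\ge\tfrac1{12}\,\nu^2>0 .
\end{equation}
By \eqref{eq:avg},
\[
\dot\Lambda=\ep\ch{D_\nu}+O(\ep^2\nu^2)+\dot\nu\,\ch{a'_\nu}_* .
\]
From \eqref{eq:nu} we get $\dot\lambda/\lambda=(3+2k)\,\dot\nu/\nu$, so \eqref{eq:slow} yields $\dot\nu=O(\ep^2|\nu|/Y)$. On the other hand, \eqref{eq:der} and \eqref{eq:dom} give
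\[
\nu\,\ch{a'_\nu}_*=O\big(\ch{D_\nu}+\nu^2Y\big).
\]
Hence $\dot\nu\,\ch{a'_\nu}_*=O\big(\ep^2(\ch{D_\nu}+\nu^2)\big)$. In view of \eqref{eq:lower},
\[
\dot\Lambda=\ep\,\ch{D_\nu}\,\big(1+O(\ep)\big)>0 .\qedhere
\]
\end{proof}

\subsection{The zero level of the charge}
On $\Sigma_0$ no approximation is needed.

\begin{lemma}\label{lem:zero}
No complete orbit in $\Sigma_0$ is relatively compact.
\end{lemma}
\begin{proof}
On $\Sigma_0$, equation \eqref{eq:E1} reads $\frac{\de}{\de s}\ch a=\ep\ch{[a,x]}$. The operator $a\mapsto[a,x]$ is nilpotent, because $\eta x$ is. So all the charges are polynomials in $s$. On a relatively compact complete orbit they are therefore constant, and $\ch{[a,x]}=0$ for every $a$.

Since $\delta=0$, we have $\ch a=\tr(a\mathcal M)$, where $\mathcal M=\sum_jw^j(w^j)^*$ has image $W$. Thus $\eta x\mathcal M=\mathcal Mx\eta$, and $\eta x$ preserves $W$. The restriction of $\eta x$ to $W$ is nilpotent, and it is self-adjoint for the positive definite form $\eta|_W$. Hence it vanishes. But the kernel of $\eta x$ is the $n$-dimensional space $\{w_0=w_1,\ w_2=0\}$, which contains the null vector $e_0+e_1$. It cannot be equal to $W$.
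\end{proof}

\subsection{The theorem in the geometric setting}

\begin{theorem}\label{thm:main}
For every $n\ge1$ there is $\ep_0>0$ with the following property. If $0<\ep<\ep_0$, then $F_\ep=h_\ep/2\alpha$ is a real-analytic Kropina metric on $S^{2n+1}$ whose geodesic flow has no nonempty compact invariant set. In particular, $F_\ep$ has no closed geodesic.
\end{theorem}
\begin{proof}
Suppose that $\mathcal S\subset\Sigma$ is nonempty, compact and invariant. By Lemma~\ref{lem:zero} and the invariance of $\Sigma_0$, the set $\mathcal S$ does not meet $\Sigma_0$. Then $\Lambda$ attains a maximum on $\mathcal S$, and $\dot\Lambda$ vanishes at that point. This contradicts Proposition~\ref{prop:mono}.
\end{proof}

\begin{corollary}\label{cor:three}
A closed connected three-manifold admits a Kropina metric with $\omega\wedge\de\omega$ nowhere zero and without closed geodesics if and only if it is diffeomorphic to $S^3$.
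\end{corollary}
\begin{proof}
On $S^3$ use Theorem~\ref{thm:main}. By the Poincar\'e conjecture, every other closed connected three-manifold has nontrivial fundamental group. On a closed manifold with nontrivial fundamental group, every Kropina metric with $\omega\wedge\de\omega$ nowhere zero has a closed geodesic \cite[\S2.5]{BM}, \cite{CGMS}.
\end{proof}

\begin{corollary}\label{cor:lorentz}
For $0<\ep<\ep_0$, the only closed lightlike geodesics of $(S^{2n+1}\times S^1,g_\ep)$ are the orbits of $\K$.
\end{corollary}
\begin{proof}
If $J\ne0$ along a closed lightlike geodesic, then, after reversing it if necessary, it projects to a closed geodesic of $F_\ep$. If $J=0$, its velocity is lightlike and orthogonal to the lightlike field $\K$, hence parallel to $\K$.
\end{proof}

\section{Where the closed geodesics go}\label{sec:discussion}

We close with some comments on the example and on what it leaves open.

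\begin{itemize}
\item[(a)] Along every geodesic of $F_\ep$, extended as far as possible in either direction, the infimum of $\alpha(\dot z)/|\dot z|$ is zero. Otherwise the corresponding half-orbit would stay in a compact subset of $\Sigma$, and its limit set would contradict Theorem~\ref{thm:main}. So every geodesic becomes arbitrarily close to being tangent to the contact distribution.
\smallskip

\item[(b)] The choice of $x$ can be understood as follows when $n=1$. The chains are parametrized by the $\eta$-positive lines $W\subset\C^3$, and by \eqref{eq:avg} the averaged motion is governed by the function $x(W)/y(W)$. Its critical points are the positive lines in the kernel of some matrix $x-\lambda y$. But $\det(x-\lambda y)=\lambda$, and the kernel of $x$ is the null line spanned by $e_0+e_1$. The only candidate for a critical point has thus been moved to the boundary of the space of chains, where a chain shrinks to a point.
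\smallskip

\item[(c)] The argument uses the exact invariance of $\Sigma_0$, since the lower bound \eqref{eq:lower} degenerates there. We do not claim that the absence of closed geodesics persists under further perturbations of $F_\ep$.
\smallskip

\item[(d)] We do not know whether any simply connected closed manifold other than an odd-dimensional sphere carries such a metric with $\omega\wedge\de\omega$ nowhere zero. We also make no claim about the existence of closed chains on CR manifolds, whose Kropina metrics are special.
\end{itemize}

\appendix
\section{Verification of two identities}\label{app}

The forms in \eqref{eq:I} and \eqref{eq:II} involve only $w_0,w_1,w_2$. It is therefore enough to compare their polarizations on the basis $e,e_0,e_2$. The values of $(p,q,r)$ on these three vectors are
\[
\big(0,\,0,\,\nu^2(3-\nu^2)\big),\qquad\big(0,\,1,\,\nu^2-1\big),\qquad\big(1,\,0,\,-\nu\big).
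\]
Using $\eta Ce=\nu e$, we obtain the following table, in which $w$ is arbitrary.
\[
\begin{array}{c|cccc}
&(w,e)&(e_0,e_0)&(e_2,e_2)&(e_0,e_2)\\ \hline
\eta'&r&-1&1&0\\
C&\nu r&k\nu&0&1\\
D&0&1&\nu^2&-\frac12(1-k)\nu\\
E&0&-k&\nu^2&-\nu\\
|r|^2+|\nu p+q|^2&\nu^2(3-\nu^2)\,r&(1-\nu^2)^2+1&2\nu^2&\nu(2-\nu^2)
\end{array}
\]
Recall that $(1+k)\nu^2=k$ and $(1+k)(1-\nu^2)=1$. In the four columns, both sides of \eqref{eq:I} equal
\[
0,\qquad-k,\qquad\nu^2,\qquad-\nu,
\]
and both sides of \eqref{eq:II} equal
\[
(3+2k)\nu^2r,\qquad2+k\nu^2,\qquad2k,\qquad(2+k)\nu .
\]

\end{document}
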